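\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\mi}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Exact convergence orders and post-processing for\\ Runge-Kutta convolution quadrature based on Gauss methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The worst-case error of convolution quadrature based on the $m$-stage Gauss method is determined up to constant factors. The result covers every $m$, hyperbolic symbols bounded by $|s|^\mu/(\Re s)^\nu$, and data of any regularity $r>\max\{\mu,0\}$. The order reduction of the method, with its dependence on the parity of $m$, can be removed by changing only the formula that turns stage values into grid values. An explicit combination of a fixed number of past stage values converges with order $\min\{2m,\frac{2m}{2m+1}(r-\mu),r+1\}$, up to a necessary logarithm in one borderline case, and no approximation computed from the stage values alone can do better. In transient acoustic scattering this gives order $2m$ for the Dirichlet-to-Neumann map and for the inverse single-layer operator on every Lipschitz domain.
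\end{abstract}

\section{Introduction}

This paper is concerned with the approximation of causal convolutions
\begin{equation}\label{conv}
 K(\partial_t)g(t)=\int_0^t \kappa(t-\tau)g(\tau)\dd\tau,\qquad t>0,
\end{equation}
where the Laplace transform $K$ of the kernel $\kappa$ is analytic in a right half-plane and bounded there by a multiple of $|s|^\mu/(\Re s)^\nu$. Boundary integral operators of the wave equation are the standard example \cite{BS}. Convolution quadrature discretizes \eqref{conv} using only $K$ and an $A$-stable ODE solver. Its error analysis for such symbols is due to Lubich \cite{Lubich} for multistep methods, whose order is at most two. Stiffly accurate Runge-Kutta methods, for which the construction goes back to \cite{LO}, are treated in \cite{BL,BLM}. Later developments include refined estimates for the trapezoidal rule \cite{ES}, superconvergence for differentiated data \cite{MR}, and a $p$-version of the method \cite{Rieder}.

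Gauss methods are attractive for waves because they are not dissipative, but they fall outside the theory of \cite{BL,BLM}. They were analyzed by Banjai and Ferrari \cite{BF}, the work closest to ours. For $\nu=0$, sufficiently smooth data, and a Runge-Kutta matrix with simple eigenvalues, \cite[Theorem 1]{BF} gives the order
\begin{equation}\label{BForder}
 \begin{cases}
 \min\{4,\,2-2\mu\} & m=2,\\
 \min\{2m,\,m+1-\mu\} & m\ge3 \text{ odd},\\
 \min\{2m,\,m+1-\mu,\,m-2\mu\} & m\ge4\text{ even},
 \end{cases}
\end{equation}
where $m$ is the number of stages. The journal version of \cite{BF} adds that the 2-stage method has full order for exponentially decaying symbols, so we claim no priority for the fact that $\nu>0$ helps when $m$ is even. Our detailed comparisons, and all statement numbers, refer to the preprint.

We prove three results. First, we find the exact worst-case order of the method for all $m\ge1$, $\mu\in\R$, $\nu\ge0$ and every real regularity index $r>\max\{\mu,0\}$, with no hypothesis on the eigenvalues (Theorems \ref{upper} and \ref{sharp}). For $\mu\ge1$, the orders \eqref{BForder} turn out to need about half of the derivatives required in \cite{BF}. Second, we show that the order reduction in \eqref{BForder} can be removed after the computation. A fixed linear combination of the most recent stage vectors converges with order
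\begin{equation}\label{pstar}
 p_*=\min\Big\{2m,\ \frac{2m}{2m+1}(r-\mu),\ r+1\Big\}
\end{equation}
for every $\mu$ and both parities of $m$, with a logarithmic factor in one borderline case (Corollary \ref{full}). The exponent \eqref{pstar} has the form of the multistep rate in \cite{Lubich}, with $2m$ in place of an order limited to two. Third, we show that no function of the stage values, linear or not, has a smaller worst-case error, up to a constant factor (Theorem \ref{barrier}).

Section \ref{sec_set} introduces the symbols, the quadrature and the post-processing. Section \ref{sec_gauss} studies the spectral decomposition of the discrete derivative for Gauss methods. The upper and lower error bounds are proved in Section \ref{sec_main}, and they are applied to acoustic scattering in Section \ref{sec_wave}.

\section{Setting}\label{sec_set}
\subsection{Hyperbolic symbols}
Let $X,Y$ be complex Banach spaces and $\C_+=\{s:\Re s>0\}$.

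\begin{assumption}\label{ass}
The function $K$, with values in the bounded operators from $X$ to $Y$, is analytic for $\Re s>\sigma_0>0$ and satisfies there
\[
 \|K(s)\|\le M\frac{|s|^\mu}{(\Re s)^\nu},\qquad \mu\in\R,\quad\nu\ge0.
\]
\end{assumption}

Throughout, $r>\max\{\mu,0\}$ is a real number and $\phi_r(t)=\max\{t,0\}^r/\Gamma(r+1)$. We say that $g$ has \emph{regularity $r$} if
\begin{equation}\label{data}
 g(t)=\phi_r(t)x+\int_0^\infty\phi_r(t-\tau)f(\tau)\dd\tau,\qquad x\in X,\quad f\in L^1_{\rm loc}([0,\infty);X),
\end{equation}
and we put $\|g\|_{r,t}=\|x\|+\int_0^t\|f(\tau)\|\dd\tau$. For integer $r$ this means $g(0)=\dots=g^{(r-1)}(0)=0$, $x=g^{(r)}(0)$ and $f=g^{(r+1)}$, which is the setting of \cite{BF}. Since $r>\mu$, the formula
\[
 K(\partial_t)\phi_r(t)=\frac1{2\pi\mi}\int_{\sigma+\mi\R}e^{st}K(s)s^{-r-1}\dd s,\qquad\sigma>\sigma_0,
\]
defines a continuous operator-valued function that vanishes for $t\le0$. Substituting it for $\phi_r$ in \eqref{data} gives $K(\partial_t)g$.

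\subsection{Runge-Kutta convolution quadrature}
Let $(A,b,c)$ be the Butcher tableau of the $m$-stage Gauss method and $\one=(1,\dots,1)^T$. Functions of the vector $c$ are taken componentwise. We use the following classical facts; see \cite[Sections IV.3--IV.5]{HW}. The matrix $A$ is invertible, $0<c_1<\dots<c_m<1$, and
\begin{equation}\label{order}
 Ac^{j-1}=\frac{c^j}{j}\quad(1\le j\le m),\qquad b^TA^ic^j=\frac{j!}{(i+j+1)!}\quad(i+j+1\le2m).
\end{equation}
The stability function is
\[
 R(z)=1+zb^T(I-zA)^{-1}\one=\frac{P(z)}{P(-z)},\qquad \det(I-zA)=\frac{P(-z)}{P(0)},
\]
where $P$ is a real monic polynomial of degree $m$ with all its zeros in the open left half-plane. In particular $|R(-z)|\le1$ on $\C_+$ and $R(\infty)=1-b^TA^{-1}\one=(-1)^m$. Finally,
\begin{equation}\label{pade}
 e^z-R(z)=L_mz^{2m+1}+\mathcal O(z^{2m+2}),\qquad L_m\ne0.
\end{equation}

For a step size $h>0$ and $t_n=nh$, the weights $W_j$ and the stage values $U_n=U(t_n)\in Y^m$ are defined by
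\[
 \Delta(\zeta)=\Big(A+\frac\zeta{1-\zeta}\one b^T\Big)^{-1},\qquad
 K\Big(\frac{\Delta(\zeta)}h\Big)=\sum_{j\ge0}W_j\zeta^j,\qquad
 U(t)=\sum_{j\ge0}W_j\,g(t-jh+ch).
\]
The standard approximation of $K(\partial_t)g(t)$ is $\sum_{j\ge1}\gamma_jU(t-jh)$, with row vectors $\gamma_j$ given by
\[
 \gamma(\zeta)=\sum_{j\ge1}\gamma_j\zeta^j=\frac{\zeta\, b^TA^{-1}}{1-R(\infty)\zeta}.
\]
Multiplying out and using $b^TA^{-1}\one=1-R(\infty)$, we find
\begin{equation}\label{gammaDelta}
 \gamma(\zeta)\Delta(\zeta)^{-1}=\frac\zeta{1-\zeta}\,b^T.
\end{equation}
The spectrum of $\Delta(\zeta)$ is described in \cite[Proposition 1]{BF} when $A$ has simple eigenvalues. That hypothesis is not needed.

\begin{proposition}\label{spec}
For $|\zeta|<1$ the matrix $\Delta(\zeta)$ is well defined. Its eigenvalues are the solutions of $R(-\lambda)=\zeta$, they lie in $\C_+$, and $R(-\Delta(\zeta))=\zeta I$.
\end{proposition}
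\begin{proof}
The determinant formula for a rank-one perturbation gives
\[
 \det\Big(I-\lambda A-\frac{\lambda\zeta}{1-\zeta}\one b^T\Big)
 =\frac{P(-\lambda)}{P(0)}\Big(1-\frac\zeta{1-\zeta}(R(\lambda)-1)\Big)
 =\frac{P(-\lambda)-\zeta P(\lambda)}{(1-\zeta)P(0)}.
\]
This polynomial has degree exactly $m$. Hence $\Delta(\zeta)$ exists, and its characteristic polynomial is a multiple of $P(-\lambda)-\zeta P(\lambda)$. There is no zero with $\Re\lambda\le0$, because there $|P(\lambda)|\le|P(-\lambda)|\ne0$. Therefore $P(\Delta(\zeta))$ is invertible, and the last claim follows from the Cayley-Hamilton theorem.
\end{proof}

\subsection{Post-processing of the stage values}
For an integer $k\ge0$, let $q_k$ be the Taylor polynomial of degree $2m-1$ at $\zeta=1$ of
\[
 \Big(\frac{-\log\zeta}{1-\zeta}\Big)^k=\Big(\sum_{i\ge0}\frac{(1-\zeta)^i}{i+1}\Big)^k,
\]
and let $D_k(\zeta)=(1-\zeta)^kq_k(\zeta)$. Then
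\begin{equation}\label{Dk}
 D_k(e^{-z})=z^k\big(1+\mathcal O(z^{2m})\big)\quad(z\to0),\qquad q_k(\zeta)\ge1\quad(-1\le\zeta\le1).
\end{equation}
We define
\begin{equation}\label{post}
 u^{[k]}(t)=\sum_{j\ge1}\beta_{k,j}U(t-jh),\qquad \beta_k(\zeta)=\sum_{j\ge1}\beta_{k,j}\zeta^j=D_k(\zeta)\gamma(\zeta)\Delta(\zeta)^{-k}.
\end{equation}
For $k=0$ this is the standard approximation. For $k\ge1$, identity \eqref{gammaDelta} shows that
\begin{equation}\label{beta}
 \beta_k(\zeta)=\zeta\,q_k(\zeta)\,b^T\big((1-\zeta)A+\zeta\one b^T\big)^{k-1}
\end{equation}
is a polynomial of degree at most $2m+k-1$. Thus $u^{[k]}(t_n)$ is a combination of $U_{n-1},\dots,U_{n-2m-k+1}$, with coefficients that depend only on $m$ and $k$. It needs no further evaluation of $K$ or $g$.

\begin{remark}
Formula \eqref{post} applies a backward difference approximation of $\partial_t^k$ to the convolution quadrature for $s^{-k}K(s)$. Trading powers of $s$ in the symbol for derivatives of the data is a known device, see \cite{LFS,MR}, and so is recovering accuracy by local averaging \cite{BrSch}. The point of \eqref{beta} is that the differences cancel the nonlocal part of the integrations, so that the trade can be made locally on stage values that have already been computed.
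\end{remark}

\section{Gauss methods}\label{sec_gauss}
We write $\lesssim$ for an inequality up to a constant and $\simeq$ for a two-sided one. In this section the constants depend only on $m$. By Proposition \ref{spec}, the eigenvalues of $\Delta(e^{-z})$, $z\in\C_+$, are the solutions $\lambda$ of
\begin{equation}\label{roots}
 R(\lambda)=e^z.
\end{equation}
In \cite{BF} they are expanded near each point of the imaginary $z$-axis. We use estimates that are uniform in a strip.

\subsection*{Solutions of $R(\lambda)=e^z$ near the imaginary axis}

\begin{lemma}\label{strip}
Every number of modulus one has $m$ distinct preimages under $R$, all in $\mi\R\cup\{\infty\}$. There is $\delta\in(0,1]$ such that for $0<\Re z\le\delta$ equation \eqref{roots} has $m$ distinct solutions, each satisfying
\[
 \Re\lambda\simeq(1+|\lambda|)^2\Re z,\qquad |R'(\lambda)|\simeq(1+|\lambda|)^{-2},
\]
\[
 |P(-\lambda)|\simeq(1+|\lambda|)^m,\qquad\|(I-\lambda A)^{-1}\|\lesssim(1+|\lambda|)^{-1}.
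\]
\end{lemma}
\begin{proof}
Write $P(\lambda)=\prod_j(\lambda+a_j)$ with $\Re a_j>0$. Since $P$ is real, $R(\lambda)=\prod_j(\bar a_j+\lambda)/(a_j-\lambda)$. Hence
\begin{equation}\label{prod}
 |R(\lambda)|^2=\prod_{j=1}^m\Big(1+\frac{4\Re a_j\Re\lambda}{|a_j-\lambda|^2}\Big),\qquad
 \frac{R'(\lambda)}{R(\lambda)}=\sum_{j=1}^m\frac{2\Re a_j}{(\bar a_j+\lambda)(a_j-\lambda)}.
\end{equation}
By the first identity, $|R|=1$ exactly on the circle $\mi\R\cup\{\infty\}$ of the Riemann sphere. On $\mi\R$ all terms of the sum in the second identity are positive, and $|\lambda^2R'(\lambda)|\to2\sum_j\Re a_j$ as $\lambda\to\infty$. Thus the functions
\[
 (1+|\lambda|)^2|R'(\lambda)|\quad\text{and}\quad |a_j-\lambda|/(1+|\lambda|)
\]
are continuous and positive in a neighbourhood of this circle, including at $\infty$. In particular $R$ is locally injective there, which proves the first claim.

The compact sets $\{1\le|R|\le e^\delta\}$ decrease to the circle as $\delta\to0$. So for small $\delta$ these functions are $\simeq1$ at all solutions of \eqref{roots}. This gives the estimates for $R'$ and $P(-\lambda)$, and shows that the solutions are simple. Cramer's rule gives the bound for $(I-\lambda A)^{-1}$. Finally, each factor in the first identity of \eqref{prod} lies between $1$ and $e^{2\delta}$, so taking logarithms gives $\Re z\simeq\Re\lambda/(1+|\lambda|)^2$.
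\end{proof}

Since $R$ is locally injective at $0$ and at $\infty$, we can fix $\eta\in(0,1)$ with two properties. On $\{|\lambda|\le\eta\}$, $R$ is injective and $|R(\lambda)-1|\simeq|\lambda|$. On $\{|\lambda|\ge1/\eta\}$, $R$ is injective, $|R(\lambda)-R(\infty)|\simeq1/|\lambda|$ and $|R(\lambda)-R(\infty)|\le1/2$. We call a solution of \eqref{roots} \emph{small} if $|\lambda|\le\eta$, \emph{large} if $|\lambda|\ge1/\eta$, and \emph{intermediate} otherwise.

Let $z_0$ and $z_\infty$ be the numbers with imaginary part in $(-\pi,\pi]$ that are congruent to $z$ and to $z-\mi\pi m$ modulo $2\pi\mi$. Note that $z_0=z_\infty$ when $m$ is even.

\begin{lemma}\label{classes}
Let $0<\Re z\le\delta$. A small solution satisfies $|\lambda|\simeq|z_0|$, and a large one satisfies $|\lambda|\simeq1/|z_\infty|$. There is $0<\rho\le\min\{\delta,\eta/2\}$ such that:
\begin{enumerate}
\item[(i)] if $|z_\infty|\le\rho$, there is exactly one large solution;
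\item[(ii)] if $|z|\le\rho$, there is exactly one small solution, $\lambda_1=z+\mathcal O(z^{2m+1})$; there is a large solution if and only if $m$ is even, and there are intermediate solutions if and only if $m\ge3$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|e^z-1|\simeq|z_0|$ and $|e^z-R(\infty)|\simeq|z_\infty|$, which gives the first two claims. The local inverses of $R$ at $\infty$ and at $0$ give (i) and the existence of $\lambda_1$, and \eqref{pade} gives the expansion of $\lambda_1$. For even $m$, (i) applies when $|z|\le\rho$. For odd $m$ and small $z$ we have $|e^z-R(\infty)|>1/2$, so there is no large solution. The remaining $m-2$ or $m-1$ solutions, respectively, are intermediate.
\end{proof}

\subsection*{The weights of the solutions}

\begin{proposition}\label{decomp}
Let $0<\Re z\le\delta$ and $\zeta=e^{-z}$, and let $F$ be analytic near the spectrum of $\Delta(\zeta)$. Then
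\[
 \gamma(\zeta)F(\Delta(\zeta))e^{cz}=\sum_{R(\lambda)=e^z}w(\lambda,z)F(\lambda),\qquad
 w(\lambda,z)=\frac{b^T(I-\lambda A)^{-1}e^{cz}}{R'(\lambda)}.
\]
Moreover $|w(\lambda,z)|\lesssim1+|\lambda|$, and the $m$ row vectors $b^T(I-\lambda A)^{-1}$ form a basis.
\end{proposition}
\begin{proof}
For a solution $\lambda$ put $v=(I-\lambda A)^{-1}\one$ and $\ell=b^T(I-\lambda A)^{-1}$. Then
\[
 b^Tv=\ell\one=\frac{R(\lambda)-1}\lambda=\frac{1-\zeta}{\zeta\lambda}.
\]
It follows that $\Delta(\zeta)^{-1}v=Av+\one/\lambda=v/\lambda$, and likewise $\ell\Delta(\zeta)^{-1}=\ell/\lambda$. Also $\ell v=b^T(I-\lambda A)^{-2}\one=R'(\lambda)$. The eigenvalues are distinct, so the left eigenvectors $\ell$ form a basis and the spectral projections are $v\ell/R'(\lambda)$. By \eqref{gammaDelta}, $\gamma(\zeta)v=\lambda\frac\zeta{1-\zeta}b^Tv=1$. This proves the formula, and the bound on $w$ follows from Lemma \ref{strip}.
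\end{proof}

The stage defect of the method is
\[
 \mathfrak d(z)=\one+zAe^{cz}-e^{cz}=z^{m+1}C_m+\mathcal O(z^{m+2}),\qquad C_m=\frac{Ac^m}{m!}-\frac{c^{m+1}}{(m+1)!}.
\]

\begin{lemma}\label{defect}
There is a constant $\chi_m\ne0$ such that $b^T(I-\lambda A)^{-1}C_m=\chi_m\lambda^{m-1}/P(-\lambda)$.
\end{lemma}
\begin{proof}
The left-hand side is a polynomial of degree at most $m-1$ divided by $P(-\lambda)$. By \eqref{order}, $b^TA^iC_m=0$ for $0\le i\le m-2$, so this polynomial is a multiple of $\lambda^{m-1}$. If it vanished, the basis property in Proposition \ref{decomp} would force $C_m=0$. But the interpolant of $t^m$ at the nodes is $t^m-\prod_j(t-c_j)$, so \eqref{order} shows that the first component of $C_m$ is
\[
 -\frac1{m!}\int_0^{c_1}\prod_{j=1}^m(t-c_j)\dd t.
\]
This is not zero, because the integrand has constant sign.
\end{proof}

\begin{lemma}\label{weights}
After decreasing $\rho$ if necessary, the following hold.
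\begin{enumerate}
\item[(i)] If $z\in\C_+$ and $|z|\le\rho$, then $w(\lambda_1,z)=1+\mathcal O(z^{2m})$, and every other solution satisfies $|w(\lambda,z)|\simeq|z|^{m+1}|\lambda|$.
\item[(ii)] There is a nonzero $\theta\in\pi m+2\pi\mathbb Z$ such that, for $z=x+\mi\theta$ with $0<x\le\rho$, the large solution satisfies $|w(\lambda,z)|\simeq|\lambda|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H(\lambda,z)=b^T(I-\lambda A)^{-1}e^{cz}$. By \eqref{order},
\[
 H(z,z)=\sum_{i,j\ge0}z^{i+j}\frac{b^TA^ic^j}{j!}=e^z+\mathcal O(z^{2m}),
\]
and $R'(z)=e^z+\mathcal O(z^{2m})$ by \eqref{pade}. Since $\lambda_1=z+\mathcal O(z^{2m+1})$, the first claim follows.

For the other solutions we argue as in \cite[Lemma 2.5]{BLM}. Apply $\lambda b^T(I-\lambda A)^{-1}$ to the identity $(I-zA)e^{cz}=\one-\mathfrak d(z)$, and use $\lambda(I-zA)=z(I-\lambda A)+(\lambda-z)I$ and $R(\lambda)=e^z$. The result is
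\[
 (\lambda-z)H(\lambda,z)=\big(e^z-1-zb^Te^{cz}\big)-\lambda b^T(I-\lambda A)^{-1}\mathfrak d(z).
\]
The bracket is $\mathcal O(z^{2m+1})$, and $\|\lambda(I-\lambda A)^{-1}\|\lesssim1$. Lemma \ref{defect} therefore gives
\[
 (\lambda-z)H(\lambda,z)=-z^{m+1}\Big(\frac{\chi_m\lambda^m}{P(-\lambda)}+\mathcal O(z)\Big),
\]
uniformly in $\lambda$. Since $|\lambda|>\eta\ge2|z|$, we have $|\lambda-z|\simeq|\lambda|$. By Lemma \ref{strip}, $|\lambda^m/P(-\lambda)|\simeq1$ and $|R'(\lambda)|\simeq|\lambda|^{-2}$. This proves (i) for small $\rho$.

The numbers $e^{2\pi\mi c_j}$ are distinct and $b^TA^{-1}\ne0$. By the Vandermonde determinant, $b^TA^{-1}e^{\mi(\pi m+2\pi n)c}$ cannot vanish for all $n=1,\dots,m$. Choose $\theta=\pi m+2\pi n$ for which it does not vanish. As $x\to0$ the large solution tends to $\infty$, and $\lambda H(\lambda,z)\to-b^TA^{-1}e^{\mi\theta c}\ne0$. Together with $|R'(\lambda)|\simeq|\lambda|^{-2}$, this proves (ii).
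\end{proof}

\section{Main results}\label{sec_main}
From now on constants may depend on $m,k,\mu,\nu,r,\sigma_0$ and the final time $T>0$, but not on $h$, $K$ or $g$. We put
\[
 k^*=\begin{cases}k&m\text{ odd},\\2k&m\text{ even},\end{cases}\qquad
 \alpha=k^*-\mu+2\nu,\qquad S=h^{-2m/(2m+1)}.
\]

Let $|\zeta|\le e^{-\sigma_1h}$, and let $\lambda$ be an eigenvalue of $\Delta(\zeta)$. If $|\zeta|\ge e^{-\delta}$, Lemma \ref{strip} gives $\Re\lambda\gtrsim\sigma_1h$, with a constant depending only on $m$. Otherwise $\lambda$ lies in the compact subset $\{|R|\ge e^\delta\}$ of $\C_+$. We can therefore fix $\sigma_1\ge\sigma_0+2$, and then $h_0\le\min\{1/2,\rho/\sigma_1\}$, such that the spectrum of $\Delta(\zeta)/h$ lies in $\Re s>\sigma_0$ whenever $h\le h_0$ and $|\zeta|\le e^{-\sigma_1h}$. In particular $\sum_j\|W_j\|e^{-\sigma_1hj}<\infty$.

Let $\varepsilon_h(t)x$ be the error $u^{[k]}(t)-K(\partial_t)g(t)$ for $g=\phi_rx$. The operator-valued function $\varepsilon_h$ is continuous and vanishes for $t\le0$. For data of the form \eqref{data},
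\begin{equation}\label{peano}
 u^{[k]}(t)-K(\partial_t)g(t)=\varepsilon_h(t)x+\int_0^t\varepsilon_h(t-\tau)f(\tau)\dd\tau.
\end{equation}
For $\Re s\ge\sigma_1$, the Laplace transform of $\varepsilon_h$ is
\begin{equation}\label{laplace}
 \mathcal L\varepsilon_h(s)=\big(K_h(s)-K(s)\big)s^{-r-1},\qquad
 K_h(s)=\beta_k(e^{-sh})K\Big(\frac{\Delta(e^{-sh})}h\Big)e^{csh}.
\end{equation}
If in addition $z=sh$ satisfies $\Re z\le\delta$, Proposition \ref{decomp} gives
\begin{equation}\label{sum}
 K_h(s)=\sum_{R(\lambda)=e^z}T_\lambda,\qquad T_\lambda=\frac{D_k(e^{-z})}{\lambda^k}\,w(\lambda,z)\,K\Big(\frac\lambda h\Big).
\end{equation}

\begin{lemma}\label{symbol}
Let $K$ satisfy Assumption \ref{ass} with $M=1$, and let $h\le h_0$, $\Re s=\sigma_1$ and $z=sh$. Then
\begin{equation}\label{high}
 \|K_h(s)\|\lesssim h^{-\mu}\big(|z_0|^\mu+1+|z_\infty|^{\alpha-1}\big).
\end{equation}
If $|z|\le\rho$, then also
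\begin{equation}\label{low}
 \|K_h(s)-K(s)\|\lesssim|s|^\mu\min\{1,|s/S|^{2m+1}\}+h^{-\mu}|z|^{m+1+k}+h^{-\mu}|z|^{m+\alpha},
\end{equation}
where the second term is present only for $m\ge3$ and the third only for even $m$.
\end{lemma}
\begin{proof}
By Lemma \ref{strip}, $\Re(\lambda/h)\simeq(1+|\lambda|)^2$. Hence
\[
 \|K(\lambda/h)\|\lesssim h^{-\mu}|\lambda|^\mu(1+|\lambda|)^{-2\nu}.
\]
Since $|D_k(e^{-z})|\lesssim|z_0|^k$, Lemma \ref{classes} gives
\begin{equation}\label{three}
 \|T_\lambda\|\lesssim h^{-\mu}|w(\lambda,z)|\cdot
 \begin{cases}
 |z_0|^\mu&\lambda\text{ small},\\
 |z_0|^k&\lambda\text{ intermediate},\\
 |z_\infty|^\alpha&\lambda\text{ large}.
 \end{cases}
\end{equation}
In the last line we used $z_0=z_\infty$ for even $m$ and $|z_0|\lesssim1$ for odd $m$. The bound $|w|\lesssim1+|\lambda|$ now gives \eqref{high}.

Let $|z|\le\rho$. By \eqref{three} and Lemmas \ref{classes}(ii) and \ref{weights}(i), the intermediate and large solutions contribute the second and third terms of \eqref{low}. For the small solution, \eqref{Dk} and the same lemmas give
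\[
 T_{\lambda_1}=\big(1+\mathcal O(z^{2m})\big)K(\lambda_1/h),\qquad\|K(\lambda_1/h)\|\lesssim|s|^\mu,\qquad|\lambda_1/h-s|\lesssim|s/S|^{2m+1}.
\]
Here $|z|^{2m}\lesssim\min\{1,|s/S|^{2m+1}\}$, because $|z|\le1\le|s|$. If $|\lambda_1/h-s|\le1/2$, Cauchy's estimate on the disc of radius one about $s$ gives
\[
 \|K(\lambda_1/h)-K(s)\|\lesssim|s|^\mu|\lambda_1/h-s|.
\]
Otherwise $|s/S|\gtrsim1$, and the triangle inequality suffices. This proves \eqref{low}.
\end{proof}

With $p_*$ as in \eqref{pstar}, define
\begin{equation}\label{pk}
 p_k=\begin{cases}
 \min\{p_*,\ r+k-2(\mu-\nu)\}&m=1,\\
 \min\{p_*,\ r+2k-2(\mu-\nu),\ 2+2k-2(\mu-\nu)\}&m=2,\\
 \min\{p_*,\ r+k-2(\mu-\nu),\ m+1+k-\mu\}&m\ge3\text{ odd},\\
 \min\{p_*,\ r+2k-2(\mu-\nu),\ m+2k-2(\mu-\nu),\ m+1+k-\mu\}&m\ge4\text{ even}.
 \end{cases}
\end{equation}
For $p\le2m$, let
\[
 E(p,h)=\begin{cases}h^{2m}\log(1/h)&\text{if }p=2m\text{ and }r=\mu+2m+1,\\ h^p&\text{otherwise}.\end{cases}
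\]

\begin{theorem}\label{upper}
Let $m\ge1$ and $k\ge0$. Let $K$ satisfy Assumption \ref{ass}, and let $g$ have regularity $r>\max\{\mu,0\}$. Then, for $0<h\le h_0$ and $t\in[0,T]$,
\[
 \|u^{[k]}(t)-K(\partial_t)g(t)\|_Y\lesssim M\,E(p_k,h)\,\|g\|_{r,t}.
\]
\end{theorem}
\begin{proof}
We follow the Laplace inversion argument of \cite{Lubich}, and take $M=1$. We shall show that
\[
 J=\int_\R\|K_h(s)-K(s)\|\,|s|^{-r-1}\dd\omega\lesssim E(p_k,h),\qquad s=\sigma_1+\mi\omega.
\]
Inverting \eqref{laplace} then gives
\begin{equation}\label{alltime}
 \|\varepsilon_h(t)\|\lesssim e^{\sigma_1t}E(p_k,h)\qquad\text{for all }t\ge0,
\end{equation}
with a constant independent of $t$, and the theorem follows from \eqref{peano}.

Write $z=sh=\sigma_1h+\mi y$, so that $|s|^{-r-1}\dd\omega=h^r|z|^{-r-1}\dd y$. For every fixed $a\in\R$,
\begin{equation}\label{elem}
 \int_{-\pi}^\pi|\sigma_1h+\mi y|^{a-1}\dd y\lesssim h^a+\log(1/h).
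\end{equation}

\medskip\noindent\textbf{The range $|z|\le\rho$.}
Splitting at $|\omega|=S$, we see that the first term of \eqref{low} contributes at most a constant times
\begin{equation}\label{Ed}
 E_{\rm d}(h)=\begin{cases}
 h^{2m}&r-\mu>2m+1,\\
 h^{2m}\log(1/h)&r-\mu=2m+1,\\
 S^{\mu-r}=h^{\frac{2m}{2m+1}(r-\mu)}&r-\mu<2m+1.
 \end{cases}
\end{equation}
By \eqref{elem}, the second and third terms, when present, contribute at most constants times
\[
 h^{m+1+k-\mu}+h^{r-\mu}\log(1/h)\qquad\text{and}\qquad h^{m+2k-2(\mu-\nu)}+h^{r-\mu}\log(1/h).
\]

\medskip\noindent\textbf{The range $|z|>\rho$.}
The term $K(s)$ contributes $\mathcal O(h^{r-\mu})$. The right-hand side of \eqref{high} is $2\pi$-periodic in $y$, and $|z|^{-r-1}\lesssim(1+|y|)^{-r-1}$ in this range. Since $r>0$, we can sum over the periods. By \eqref{elem}, $K_h(s)$ contributes at most a constant times
\[
 h^{r-\mu}\big(h^{\mu+1}+h^\alpha+\log(1/h)\big)=h^{r+1}+h^{r+k^*-2(\mu-\nu)}+h^{r-\mu}\log(1/h).
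\]

Finally, $h^{r-\mu}\log(1/h)\lesssim E_{\rm d}(h)$ because $r>\mu$, and $E_{\rm d}(h)+h^{r+1}\simeq E(p_*,h)$. Adding the contributions gives $J\lesssim E(p_k,h)$.
\end{proof}

\begin{corollary}\label{full}
If $k\ge\max\{0,\mu+m-1\}$, then $p_k=p_*$. If moreover $r>\mu+2m+1$ and $r\ge2m-1$, then
\[
 \|u^{[k]}(t)-K(\partial_t)g(t)\|_Y\lesssim M\,h^{2m}\,\|g\|_{r,t},\qquad t\in[0,T].
\]
\end{corollary}
\begin{proof}
We have $m+1+k-\mu\ge2m$. For even $m$, $m+2k-2\mu\ge3m-2\ge2m$. Since $k^*\ge k\ge\mu$, also $r+k^*-2\mu\ge r-\mu>p_*$. Thus $p_k=p_*$, and the conditions on $r$ give $E(p_*,h)=h^{2m}$.
\end{proof}

\subsection{Sharpness}
Let $\mathcal A$ be the set of pairs $(K,g)$ with $X=Y=\C$ such that $K$ satisfies Assumption \ref{ass} with $M=1$ and $\|g\|_{r,\infty}\le1$. We first show that the rate of Corollary \ref{full} is the best that the stage values allow. The proof exhibits two problems with the same stage values and different solutions, which is the usual adversary argument of information-based complexity \cite{TWW}.

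\begin{theorem}\label{barrier}
For all sufficiently small $h$ the following holds. Let $\Phi$ be any map that assigns a sequence of numbers $\Phi(U)_n$ to each sequence of stage values $U=(U_n)_{n\ge0}$. Then
\[
 \sup_{(K,g)\in\mathcal A}\ \max_{0\le t_n\le T}\big|\Phi(U)_n-K(\partial_t)g(t_n)\big|\gtrsim E(p_*,h).
\]
The map $\Phi$ may depend on $h$. Neither the constant nor the threshold for $h$ depends on $\Phi$.
\end{theorem}
\begin{proof}
If two pairs in $\mathcal A$ have the same stage values, then for one of them the error at $t_n$ is at least half the difference of the exact solutions at $t_n$. It suffices to produce differences $\gtrsim h^{r+1}$ and $\gtrsim E_{\rm d}(h)$, with $E_{\rm d}$ as in \eqref{Ed}. Pairs that lie in $\mathcal A$ after multiplication by constants independent of $h$ serve equally well. Let $n=\lfloor T/(2h)\rfloor$ and $d=nh$, so that $2d\le T$ is a grid point and $d\to T/2$ as $h\to0$.

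\medskip\noindent\textbf{Data that vanish at the nodes.}
Fix a nonzero $\psi\ge0$ in $C_c^\infty(0,c_1)$. Its causal derivative $f_0=\partial_t^{r+1}\psi$ is smooth and is $\mathcal O(t^{-r-2})$ at infinity, so it is integrable. The function $g(t)=h^r\psi(t/h)$ has the form \eqref{data} with $x=0$ and $f(t)=h^{-1}f_0(t/h)$. Hence $\|g\|_{r,\infty}$ does not depend on $h$. Take $K(s)=s^{-j}$ with an integer $j\ge\max\{1,\nu-\mu\}$, which satisfies Assumption \ref{ass}. All stage values vanish, just as for zero data, whereas
\[
 K(\partial_t)g(2d)=\int_0^h\frac{(2d-\tau)^{j-1}}{(j-1)!}g(\tau)\dd\tau\simeq h^{r+1}.
\]

\medskip\noindent\textbf{A rational delay and an exact delay.}
Let $F$ be an entire function, possibly depending on $h$, with $|F(s)|\lesssim e^{d\Re s/2}$ on $\C_+$. Put
\[
 K_0(s)=s^\mu e^{-ds}F(s),\qquad K_1(s)=R(-sh)^nK_0(s).
\]
Both symbols are bounded on $\C_+$ by a constant times $|s|^\mu e^{-d\Re s/2}$, so they satisfy Assumption \ref{ass} with $M\lesssim1$. By Proposition \ref{spec},
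\[
 K_1(\Delta(\zeta)/h)=\zeta^nK_0(\Delta(\zeta)/h).
\]
Therefore $(K_1,g)$ and $(K_0,g(\cdot-d))$ have the same stage values for every $g$. Take $x=0$ and $f=\epsilon^{-1}\mathbf 1_{[0,\epsilon]}$ in \eqref{data}, and let $\epsilon\to0$. The difference of the two exact solutions at time $2d$ tends to
\[
 G_h=\frac1{2\pi\mi}\int_{1+\mi\R}F(s)s^{-a-1}\Psi_h(s)\dd s,\qquad
 \Psi_h(s)=\big(e^{sh}R(-sh)\big)^n-1,\qquad a=r-\mu>0.
\]
It remains to choose $F$ such that $|G_h|\gtrsim E_{\rm d}(h)$.

By \eqref{pade} and $Sh\to0$, we have, uniformly for $|s|/S$ in a bounded set,
\begin{equation}\label{Psi}
 \Psi_h(s)=\exp\Big(L_md\,(s/S)^{2m+1}\big(1+\mathcal O(|sh|)\big)\Big)-1.
\end{equation}
On the line $\Re s=1$ we also have $|\Psi_h|\le e^d+1$. Consequently, on this line,
\begin{equation}\label{Psibound}
 |\Psi_h(s)|\lesssim\min\{1,|s/S|^{2m+1}\}.
\end{equation}

\smallskip\noindent\emph{Case $a>2m+1$.} Take $F(s)=e^{ds/2}$. By \eqref{Psi}, \eqref{Psibound} and dominated convergence,
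\[
 h^{-2m}G_h\to\frac{L_mT}2\,\frac1{2\pi\mi}\int_{1+\mi\R}e^{Ts/4}s^{2m-a}\dd s=\frac{L_mT}2\,\frac{(T/4)^{a-2m-1}}{\Gamma(a-2m)}\ne0.
\]

\smallskip\noindent\emph{Case $a<2m+1$.} Take $F(s)=e^{\xi s/S}$ with a fixed real $\xi$, which is admissible for small $h$, and substitute $s=1+\mi Sy$. By \eqref{Psibound}, the integrand of $S^aG_h$ is bounded by a constant times $1+|y|^{2m-a}$ for $|y|\le1$, and by a constant times $|y|^{-a-1}$ for $|y|\ge1$. Hence
\[
 S^aG_h\to\frac1{2\pi}\int_\R e^{\mi\xi y}(\mi y)^{-a-1}\Big(\exp\big(\tfrac12L_mT(\mi y)^{2m+1}\big)-1\Big)\dd y.
\]
The limit is the Fourier transform of a nonzero integrable function. We choose $\xi$ at which it does not vanish.

\smallskip\noindent\emph{Case $a=2m+1$.} Take $F(s)=\int_0^{d/2}\tau^{-1}\sinh(s\tau)\dd\tau$. For $s=\sigma+\mi\omega$,
\[
 F(s)=\mi\int_0^{d/2}\frac{\sin\omega\tau}\tau\dd\tau
 +\int_0^{d/2}\Big(\frac{\sinh\sigma\tau}\tau\cos\omega\tau+\mi\,\frac{\cosh\sigma\tau-1}\tau\sin\omega\tau\Big)\dd\tau.
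\]
The first integral is bounded and equals $\frac\pi2\operatorname{sign}\omega+\mathcal O(1/|\omega|)$. The second is bounded by $e^{\sigma d/2}$ for $\sigma>0$, and for $\sigma=1$ an integration by parts shows that it is $\mathcal O(1/|\omega|)$. Thus $F$ is admissible, and
\[
 F(s)/s=\pi/(2|\omega|)+\mathcal O(\omega^{-2})\qquad\text{for }s=1+\mi\omega,\ |\omega|\ge1.
\]
The range $|\omega|\ge S$ contributes $\mathcal O(S^{-2m-1})=\mathcal O(h^{2m})$ to $G_h$. For $|\omega|\le S$, \eqref{Psi} gives $\Psi_h(s)=L_md\,h^{2m}s^{2m+1}(1+\mathcal O(|s|/S))$. Therefore
\[
 G_h=\frac{L_md\,h^{2m}}{2\pi}\int_{-S}^S\frac{F(s)}s\dd\omega+\mathcal O(h^{2m})=\frac{L_md}2\,h^{2m}\log S+\mathcal O(h^{2m}).
\]
In all three cases $|G_h|\gtrsim E_{\rm d}(h)$ for small $h$.
\end{proof}

The other exponents in \eqref{pk} are attained as well. In particular this holds for the standard method, $k=0$.

\begin{theorem}\label{sharp}
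For all $m\ge1$, $k\ge0$, $\mu\in\R$, $\nu\ge0$ and $r>\max\{\mu,0\}$, and all sufficiently small $h$,
\[
 \mathcal E_k(h):=\sup_{(K,g)\in\mathcal A}\ \max_{0\le t_n\le T}\big|u^{[k]}(t_n)-K(\partial_t)g(t_n)\big|\simeq E(p_k,h).
\]
\end{theorem}
\begin{proof}
The upper bound is Theorem \ref{upper}. If $p_k=p_*$, the lower bound is Theorem \ref{barrier}. So let $p_k<p_*$, in which case $E(p_k,h)=h^{p_k}$.

Let $t_N\ge T/2$ be the last grid point in $[0,T]$, and let $K$ be any scalar symbol with $M=1$. Evaluate \eqref{peano} at $t_N$, with $x=0$ and with $f$ of unit mass concentrating at $t_N-t$. This shows that $|\varepsilon_h(t)|\le\mathcal E_k(h)$ for $0\le t\le t_N$. For $t>t_N$ we use \eqref{alltime}. By \eqref{laplace}, for $\Re s=\sigma\ge\sigma_1+1$,
\begin{equation}\label{test}
 |K_h(s)-K(s)|\,|s|^{-r-1}\le\mathcal E_k(h)+Ce^{-(\sigma-\sigma_1)T/2}h^{p_k},
\end{equation}
where $C$ is independent of $\sigma$, $h$ and $K$.

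We now fix $\sigma$, and choose $s$ and a symbol that isolates one term of \eqref{sum}. In the rest of the proof $h$ is small in terms of $\sigma$, and the implied constants do not depend on $\sigma$. At least one of the following cases occurs. In each, $z=sh$ and $\lambda$ is a solution of \eqref{roots}.
\begin{enumerate}
\item[(a)] $m\ge3$ and $p_k=m+1+k-\mu$. Take $s=\sigma$, and let $\lambda$ tend, as $h\to0$, to a solution of $R(\lambda)=1$ other than $0$ and $\infty$. Then $|\lambda|\simeq1$ and $|w(\lambda,z)|\simeq(\sigma h)^{m+1}$.
\item[(b)] $m$ is even and $p_k=m+2k-2(\mu-\nu)$. Take $s=\sigma$, and let $\lambda$ be the large solution. Then $|\lambda|\simeq(\sigma h)^{-1}$ and $|w(\lambda,z)|\simeq(\sigma h)^m$.
\item[(c)] $p_k=r+k^*-2(\mu-\nu)$. Take $s=\sigma+\mi\theta/h$ with $\theta$ from Lemma \ref{weights}(ii), and let $\lambda$ be the large solution. Then $|\lambda|\simeq|w(\lambda,z)|\simeq(\sigma h)^{-1}$ and $|s|\simeq1/h$.
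\end{enumerate}
The stated sizes come from Lemmas \ref{classes} and \ref{weights}. By \eqref{Dk}, $|D_k(e^{-z})|\simeq(\sigma h)^k$, except in case (c) with $m$ odd, where $|D_k(e^{-z})|\simeq1$.

Let $Z\subset\C_+$ consist of $z$ and the solutions of \eqref{roots} other than $\lambda$. Define
\[
 K(\xi)=\xi^\mu\Big(\xi+\frac{\bar\lambda}h\Big)^{-\nu}\prod_{\lambda'\in Z}\frac{h\xi-\lambda'}{h\xi+\bar\lambda'},\qquad\xi\in\C_+.
\]
This symbol satisfies Assumption \ref{ass} with $M=1$. It vanishes at $s$ and at $\lambda'/h$ for the other solutions $\lambda'$, so $K_h(s)-K(s)=T_\lambda$.

By Lemma \ref{strip}, as $h\to0$ the point $\lambda$ tends to a point of $\mi\R\cup\{\infty\}$, and each $\lambda'\in Z$ tends to a different point of this circle. Hence $|\lambda-\lambda'|/|\lambda+\bar\lambda'|\to1$. Since $\Re(\lambda/h)\simeq\sigma|\lambda|^2$, we obtain
\[
 |K(\lambda/h)|\simeq\sigma^{-\nu}h^{-\mu}|\lambda|^{\mu-2\nu}.
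\]
Inserting these estimates in \eqref{sum} gives
\[
 |T_\lambda|\,|s|^{-r-1}\simeq\sigma^{-\nu}h^{-\mu}\cdot
 \begin{cases}
 (\sigma h)^{m+1+k}\sigma^{-r-1}&\text{in case (a)},\\
 (\sigma h)^{m+\alpha}\sigma^{-r-1}&\text{in case (b)},\\
 (\sigma h)^{\alpha-1}h^{r+1}&\text{in case (c)}.
 \end{cases}
\]
In each case the right-hand side is $h^{p_k}$ times a fixed power of $\sigma$. For a sufficiently large fixed $\sigma$, the last term of \eqref{test} is therefore at most half of the left-hand side. This gives $\mathcal E_k(h)\gtrsim h^{p_k}$.
\end{proof}

\begin{remark}
The test pairs depend on $h$, but the exponent cannot be improved for fixed pairs either. The error is bilinear on the Banach spaces of symbols and of data. By Theorem \ref{sharp} and the uniform boundedness principle, for each $p>p_k$ there is a single pair in $\mathcal A$ whose error is not $\mathcal O(h^p)$.
\end{remark}

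\begin{remark}\label{compare}
Let $k=\nu=0$ and $m\ge2$. For large $r$, $p_0$ equals \eqref{BForder}, so these orders are optimal. For $\mu\ge1$ the exact regularity requirements are as follows. For odd $m$, the order $m+1-\mu$ holds if and only if $r\ge m+1+\mu$, whereas \cite[Theorem 1]{BF} assumes $r>2m+2\mu+1$. For even $m$, the exponent $m-2\mu$ holds if and only if $r\ge m$, whereas \cite[Theorem 1]{BF} assumes $r>2m+\mu$.

For sufficiently negative $\mu$, the statement in the preprint \cite{BF} needs a correction, because it accounts neither for the restriction $p_0\le r+1$ nor for the logarithm. For example, it admits $m=5$, $\mu=-5$, $r=7$ with order $10$, while the exact order is $8$.
\end{remark}

\subsection{Example}
The experiments in \cite[Section 4.1]{BF} use $K(s)=s^\mu/(1-e^{-s})$ and $g(t)=e^{-0.4t}\sin^6t$, for which we may take $\nu=0$ and $r=6$. Table \ref{tab} lists the orders given by Theorem \ref{upper}. The values of $p_0$ agree with the rates reported there, except for $m=3$ and $\mu=1$, where the reported rate is higher than the worst case.

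For $m=2$ and $\mu=1$ the standard method was observed not to converge. The five-step formula
\[
 \beta_2(\zeta)=\zeta\Big(1+(1-\zeta)+\tfrac{11}{12}(1-\zeta)^2+\tfrac56(1-\zeta)^3\Big)\big((1-\zeta)b^TA+\zeta b^T\big),
\]
applied to the same stage values, has error $\mathcal O(h^4\log(1/h))$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
 &\multicolumn{3}{c|}{$m=2$}&\multicolumn{3}{c|}{$m=3$}\\\hline
 $\mu$&$-1$&$0$&$1$&$0$&$1/2$&$1$\\\hline
 $p_0$&$4$&$2$&$0$&$4$&$7/2$&$3$\\
 $p_*$&$4$&$4$&$4$ (with logarithm)&$36/7$&$33/7$&$30/7$\\
 least $k$ with $p_k=p_*$&$0$&$1$&$2$&$2$&$2$&$2$\\\hline
\end{tabular}
\caption{Proved orders without and with post-processing, for $\nu=0$ and $r=6$.}
\label{tab}
\end{table}

\section{Application to acoustic wave propagation}\label{sec_wave}
Let $\Gamma$ be the boundary of a bounded Lipschitz domain in $\R^2$ or $\R^3$. Let $V(s)$ be the single-layer boundary operator of the equation $-\Delta u+s^2u=0$, and let $DtN^+(s)$ be its exterior Dirichlet-to-Neumann map. As operators from $H^{1/2}(\Gamma)$ to $H^{-1/2}(\Gamma)$, both $V^{-1}(s)$ and $DtN^+(s)$ are analytic in $\C_+$ and satisfy
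\[
 \|V^{-1}(s)\|+\|DtN^+(s)\|\le M\frac{|s|^2}{\Re s},\qquad\Re s\ge\sigma_0>0;
\]
see \cite{BH,LS}. Thus Assumption \ref{ass} holds with $\mu=2$ and $\nu=1$.

\begin{corollary}\label{wave}
Let $K=V^{-1}$ or $K=DtN^+$, let $m\ge1$, and let $g$ be $H^{1/2}(\Gamma)$-valued of regularity $r>2m+3$. Then, for $0<h\le h_0$ and $t\in[0,T]$,
\[
 \|u^{[m+1]}(t)-K(\partial_t)g(t)\|_{H^{-1/2}(\Gamma)}\lesssim M\,h^{2m}\,\|g\|_{r,t}.
\]
\end{corollary}
\begin{proof}
Apply Corollary \ref{full} with $\mu=2$ and $k=m+1$.
\end{proof}

Without post-processing, Theorem \ref{upper} gives order $m-1$ for odd $m\ge3$ and order $m-2$ for even $m$. For odd $m$ and the same regularity $r>2m+3$, \cite[Corollary 1]{BF} obtains order $m+1$ under two further hypotheses. Corollary \ref{wave} needs neither of them, but our analysis also bears on both.

\begin{remark}
The first hypothesis, checked numerically in \cite{BF} for $3\le m\le24$, is that
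\[
 b^T\big[(I-\mi yA)^{-1}+(-1)^m(I+\mi yA)^{-1}\big]C_m=0
\]
for the real $y\ne0$ with $R(\mi y)=1$. For such $y$ we have $P(\mi y)=P(-\mi y)$, so Lemma \ref{defect} proves the identity for every $m$.

The second hypothesis is that $DtN^+(s)+s$, respectively $V^{-1}(s)-2s$, is bounded in a half-plane. For $V^{-1}$ this fails on the unit sphere in $\R^3$. Indeed, there $V(s)1=\frac12\int_0^2e^{-s\tau}\dd\tau=(1-e^{-2s})/(2s)$. Hence $(V^{-1}(s)-2s)1=2s/(e^{2s}-1)$, which is unbounded on every vertical line in $\C_+$.
\end{remark}

\section{Conclusion}
The worst-case error of Gauss convolution quadrature for hyperbolic symbols is of size $E(p_0,h)$. The gap between $p_0$ and $p_*$ is caused by the intermediate and large eigenvalues of $\Delta(\zeta)$, and the local formula \eqref{beta} suppresses their contribution without changing the stage values. What remains is the dispersion of the Pad\'e approximant and the sampling of the data, and no processing of the stage values alone can remove either. The results concern the time discretization in exact arithmetic. We have not tracked the growth of the constants with $m$ and $k$, nor tested the post-processing numerically. Its effect on rounding and spatial discretization errors remains to be studied.

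\end{document}
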